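\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newcommand{\hess}{\mathrm{Hess}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\ifmmode\ifinner\else
\hskip5 pt \fi\fi\hbox{\hskip5 pt \vrule width4 pt
height6 pt  depth1.5 pt \hskip 1pt }}

\begin{document}

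\title{Complete submanifolds of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The \emph{rank} at a point of an isometric immersion $f\colon M^n\to\R^N$ is the codimension of the kernel $\Delta$ of its second fundamental form $\alpha$, that is, the rank of its Gauss map. Where the rank is constant, $\Delta$ is tangent to a foliation by open pieces of affine subspaces. If $M^n$ is complete, the leaves are entire affine subspaces on the open set where the rank is maximal. The obvious examples are the cylinders, and a basic global problem is to decide how far from a cylinder a complete submanifold of given rank can be.

The answer is known for the first two values of the rank. In rank one there are only cylinders over curves, a fact that goes back to Hartman and Nirenberg \cite{HN}. In rank two it follows from the work of Dajczer and Gromoll \cite{DG2}, Dajczer and Florit \cite{DF1} and Dajczer and Morais \cite{DM} that, along an open dense subset, the submanifold is either ruled or a cylinder over a submanifold of dimension at most three. This alternative is what lies behind the rigidity theorem for complete hypersurfaces in \cite{DG2}. Its proof goes through the list of the possible splitting tensors, which are $2\times 2$ matrices.

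For arbitrary rank, the cylinder theorems that we know of make assumptions which force all leaves to be parallel. The main one is Hartman's theorem \cite{Ha} for nonnegative Ricci curvature; see also \cite{GF} and the survey \cite{Bo}. Complex submanifolds were studied by Wu and Zheng \cite{WZ}, who found that new phenomena appear from complex rank five on. The situation in the sphere is quite different, since there the inequality of Ferus \cite{Fe1} bounds the dimension of a complete submanifold in terms of its rank, provided that the latter is positive.

The purpose of this paper is to prove an optimal cylinder theorem for any rank and any codimension, with no assumption on the sign of the curvature. We show that a complete submanifold of rank $r$ whose second fundamental form is bounded, or just grows sublinearly with the distance, is a cylinder over a submanifold of dimension at most
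$$
r+\lfloor r^2/4\rfloor .
$$
The splitting is global if $f$ is real analytic. In the smooth case it holds along each component of an open dense subset of the set of maximal rank. For $r=1,2$ one recovers the dimensions one and three above. Thus an analytic submanifold of this kind without Euclidean factor satisfies
$$
r\geq 2\sqrt{n+1}-2,
$$
which is a Euclidean counterpart of Ferus' inequality.

Next, we show that neither the bound nor the growth condition can be improved. Every dimension allowed by the bound is realized by an entire graph with bounded second fundamental form, and for $r\geq 3$ only hypersurfaces attain the largest one. With linear growth there is no bound at all for any $r\geq 2$. Moreover, already in rank six one cannot replace the growth condition by asking that the leaves do not extend to larger rulings, as one does in rank two. Finally, we apply the theorem to submanifolds of nonpositive curvature and obtain a rigidity result for complete submanifolds in any codimension.

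\section{The splitting tensor}

In this section, we recall how the second fundamental form varies along a complete leaf and identify the obstruction to splitting off a Euclidean factor.\vspace{1.5ex}

Manifolds are connected and maps are smooth. We identify tangent vectors with their images in $\R^N$, and denote by $\nabla$ and $\tilde\nabla$ the connections of $M^n$ and $\R^N$. We say that $f\colon M^n\to\R^N$ is a \emph{cylinder over} $f_0\colon M_0^{n-k}\to\R^{N-k}$ if $M^n$ is isometric to $M_0^{n-k}\times\R^k$ and $f=f_0\times\mathrm{id}$ up to a rigid motion. If $k\geq 1$, we say that $f$ has a \emph{Euclidean factor}.

Assume in this section that $f$ has constant rank $r$. The \emph{relative nullity} subspaces
$$
\Delta(x)=\{X\in T_xM : \alpha(X,Y)=0\;\mbox{ for all }\;Y\in T_xM\}
$$
then form a totally geodesic distribution. Its leaves are mapped by $f$ into affine subspaces, and both $TM$ and $\Delta$ are constant in $\R^N$ along each leaf; see \cite{DT}. The \emph{splitting tensor} assigns to $T\in\Delta$ the endomorphism of $\Delta^\perp$ given by
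$$
C_TX=-(\nabla_XT)_{\Delta^\perp}.
$$
We set
$$
\C(x)=\{C_T: T\in\Delta(x)\}\quad\mbox{and}\quad
\Delta_1(x)=\{T\in\Delta(x): C_T=0\},
$$
so that
\be\label{count}
n-\dim\Delta_1(x)=r+\dim\C(x).
\ee

The following facts are well known (cf.\ \cite{DG2}, \cite{DT}). We include the short proof.

\begin{lemma}\po\label{leaf}
Assume that the leaves of $\Delta$ are complete. Let $T\in\Delta(x)$ and $\gamma(t)=\exp_x tT$. Then, for all $X,Y\in\Delta^\perp(x)$ and $t\in\R$, the following holds:
\begin{itemize}
\item[(i)] $C_T$ has no nonzero real eigenvalue,
\item[(ii)] $\alpha_{\gamma(t)}(X,Y)=\alpha_x((I-tC_T)^{-1}X,Y)$,
\item[(iii)] $\alpha_x(C_TX,Y)=\alpha_x(X,C_TY)$.
\end{itemize}
\end{lemma}

\proof Extend $T$ to a local section of $\Delta$ and set $\psi_t(y)=\exp_y tT(y)$. Then $f\circ\psi_t=f+tT$, and hence
$$
\psi_{t*}X=X+t\nabla_XT\equiv(I-tC_T)X \pmod{\Delta}.
$$
If $\xi$ is a normal field near $\gamma(t)$, then $\xi\circ\psi_t$ is a normal field near $x$, because the normal space is constant along the leaves. Taking the tangent component of its derivative in the direction of $X$ gives
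$$
\alpha_{\gamma(t)}((I-tC_T)X,Y)=\alpha_x(X,Y).
$$
Since $\alpha_x$ has trivial kernel on $\Delta^\perp(x)$, the map $I-tC_T$ is injective for every real $t$. This proves $(i)$ and $(ii)$. The left hand side of $(ii)$ is symmetric in $X$ and $Y$, and $(iii)$ follows by differentiating at $t=0$.\qed

\begin{definition}\po{\em
We say that $f$ is \emph{tame} at $x$ if $\ker C_T^2=\ker C_T$ for every $T\in\Delta(x)$.}
\end{definition}

\begin{proposition}\po\label{growth}
Assume that the leaves of $\Delta$ are complete and that $f$ is not tame at $x$. Then, we have:
\begin{itemize}
\item[(i)] There is $0\neq Z\in\Delta^\perp(x)$ such that $\alpha(Z,Z)=0$.
\item[(ii)] There are a unit speed geodesic $\gamma$ in the leaf through $x$ and constants $c,c'>0$ such that $\|\alpha_{\gamma(t)}\|\geq c|t|-c'$ for all $t\in\R$.
\end{itemize}
\end{proposition}

\proof Take a unit vector $T\in\Delta(x)$ and $X\in\Delta^\perp(x)$ such that $Z=C_TX\neq 0$ and $C_TZ=0$. By Lemma \ref{leaf} we have $\alpha(Z,Z)=\alpha(X,C_TZ)=0$. Moreover, $(I-tC_T)^{-1}X=X+tZ$, and thus
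$$
\alpha_{\gamma(t)}(X,Y)=\alpha_x(X,Y)+t\,\alpha_x(Z,Y).
$$
To conclude, choose $Y$ with $\alpha_x(Z,Y)\neq 0$.\qed\vspace{1.5ex}

The \emph{prolongation} of a subspace $\C\subset\End(V)$ is the space $\C^{(1)}$ of the symmetric bilinear maps $\phi\colon V\times V\to V$ such that $\phi(X,\cdot\,)\in\C$ for every $X\in V$.

\begin{proposition}\po\label{parallel}
Let $U\subset M^n$ be a connected open subset where $\dim\Delta_1$ is constant. If $\C(x)^{(1)}=0$ for all $x\in U$, then $\Delta_1$ is a constant subspace of $\R^N$ along $U$.
\end{proposition}

\proof We extend each $C_S$ by zero on $\Delta$. Then $(\tilde\nabla_YS)_{\Delta^\perp}=-C_SY$ holds for any section $S$ of $\Delta$ and any $Y\in TM$. Let $T$ be a local section of the subbundle $\Delta_1$, so that $\tilde\nabla_XT=\nabla_XT\in\Delta$ for all $X\in TM$. Taking the $\Delta^\perp$-component of
$$
\tilde\nabla_Y\tilde\nabla_XT-\tilde\nabla_X\tilde\nabla_YT=\tilde\nabla_{[Y,X]}T
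$$
we obtain
\be\label{sym}
C_{\nabla_XT}Y=C_{\nabla_YT}X,\qquad X,Y\in TM.
\ee
For $X\in\Delta$ this says that $\nabla_XT\in\Delta_1$. For $X,Y\in\Delta^\perp$ it says that $\phi(X,Y)=C_{\nabla_XT}Y$ belongs to the prolongation of $\C$. Hence $\phi=0$, and $\tilde\nabla_XT\in\Delta_1$ for all $X\in TM$.\qed

\section{Tame spaces}

This section contains the algebraic part of the argument. Its main result is that the splitting tensors at a tame point form a space of small dimension whose prolongation vanishes.\vspace{1.5ex}

Let $V$ and $W$ be finite dimensional real vector spaces with $\dim V=r$, and let $\alpha\colon V\times V\to W$ be a symmetric bilinear map with trivial kernel. The forms $\lambda\circ\alpha$ with $\lambda\in W^*$ are called the \emph{components} of $\alpha$.

\begin{definition}\po{\em
A subspace $\C\subset\End(V)$ is \emph{tame} for $\alpha$ if every $C\in\C$ satisfies:
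\begin{itemize}
\item[(a)] $\alpha(CX,Y)=\alpha(X,CY)$ for all $X,Y\in V$,
\item[(b)] $C$ has no nonzero real eigenvalue,
\item[(c)] $\ker C^2=\ker C$.
\end{itemize}}
\end{definition}

Condition (c) means that $t^2$ does not divide the minimal polynomial of $C$. Thus (b) and (c) pass to invariant subspaces and to quotients. Notice also that a tame space contains no nonzero nilpotent element.

\begin{proposition}\po\label{algebra}
Let $\C$ be tame for $\alpha$, and let $B$ be a component of $\alpha$ of maximal rank, with $a$ positive and $b$ negative eigenvalues. Then
$$
\dim\C\leq ab\leq\lfloor r^2/4\rfloor\quad\mbox{and}\quad\C^{(1)}=0.
$$
\end{proposition}

The proof is based on three lemmas. The first is a familiar property of elements of maximal rank.

\begin{lemma}\po\label{maxrank}
Let $\mathcal{B}$ be a vector space of symmetric bilinear forms on $V$, and let $K$ be the kernel of an element $B\in\mathcal{B}$ of maximal rank. Then every $B'\in\mathcal{B}$ vanishes on $K\times K$.
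\end{lemma}

\proof Let $V_1$ be a complement of $K$ and let $0\neq X\in K$. The determinant of $B+tB'$ on $V_1\oplus\R X$ equals $t\,B'(X,X)\det B|_{V_1}+O(t^2)$, and it vanishes identically by maximality. Hence $B'(X,X)=0$.\qed\vspace{1.5ex}

The next estimate is known in the language of affine spaces of symmetric matrices; see Rubei \cite{Ru}.

\begin{lemma}\po\label{dim}
Let $B$ be a nondegenerate symmetric bilinear form on $V$ of signature $(a,b)$. If $\C$ is tame for $B$, then $\dim\C\leq ab$.
\end{lemma}

\proof Write $V=V_+\oplus V_-$, where the summands are $B$-orthogonal and $B$ is definite on each of them. The self-adjoint endomorphisms that preserve both summands form a subspace of codimension $ab$ in the space of all self-adjoint endomorphisms. They are diagonalizable over $\R$, and hence by (b) this subspace meets $\C$ only at zero.\qed\vspace{1.5ex}

The key step is the following. Identity (\ref{square}) below is of the kind introduced by Gordan and Noether \cite{GN} in their study of forms with vanishing Hessian.

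\begin{lemma}\po\label{key}
Let $B$ be a nondegenerate symmetric bilinear form on $V$. If $\C$ is tame for $B$, then $\C^{(1)}=0$.
\end{lemma}

\proof Given $\phi\in\C^{(1)}$, we write $X\cdot Y=\phi(X,Y)$ and $L_X=\phi(X,\cdot\,)\in\C$. The product is commutative and each $L_X$ is self-adjoint. Therefore $B(X\cdot Y,Z)$ is symmetric in its three arguments.

Let $\mathcal{U}\subset V$ be the nonempty open set of the vectors $X$ for which $L_X$ has maximal rank. Applying Lemma \ref{maxrank} to the space of forms $B(L_Z\,\cdot\,,\cdot\,)$, $Z\in V$, we obtain
$$
B(k\cdot k,Z)=B(L_Zk,k)=0\quad\mbox{for all}\;\; X\in\mathcal{U},\;\; k\in\ker L_X,\;\; Z\in V.
$$
Thus $k\cdot k=0$ for any such $k$.

By (c) we have $V=\im L_X\oplus\ker L_X$. Decompose $X\in\mathcal{U}$ accordingly as
$$
X=P(X)+k(X).
$$
The map $P\colon\mathcal{U}\to V$ is smooth because $L_X$ has constant rank on $\mathcal{U}$. From $X\cdot k(X)=0=k(X)\cdot k(X)$ we obtain
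\be\label{square}
P(X)\cdot P(X)=X\cdot X,
\ee
and differentiating gives
\be\label{diff}
L_{P(X)}\circ dP_X=L_X.
\ee
It follows that $P(X)\in\im L_X\subset\im L_{P(X)}$. Hence there is $Y\in V$ such that
$$
P(X)=P(X)\cdot Y=L_YP(X).
$$
But $1$ is not an eigenvalue of $L_Y\in\C$, and thus $P(X)=0$. Now (\ref{diff}) yields $L_X=0$ on the open set $\mathcal{U}$, that is, $\phi=0$.\qed\vspace{1.5ex}

We can now prove Proposition \ref{algebra}.\vspace{1ex}

\proof Let $K$ be the kernel of $B$. By Lemma \ref{maxrank} we have $\alpha(K,K)=0$, and by (a) every $C\in\C$ preserves $K$. Hence $\C$ induces a space $\bar\C$ of endomorphisms of $\bar V=V/K$. This space is tame for the nondegenerate form induced by $B$.

We claim that the projection $\C\to\bar\C$ is injective. Suppose that $CV\subset K$. If $X\in K$ and $Y\in V$, then
$$
\alpha(CX,Y)=\alpha(X,CY)=0.
$$
Since $\alpha$ has trivial kernel, we get $CK=0$. Thus $C^2=0$, and $C=0$ by (c). This proves the claim, and Lemma \ref{dim} gives $\dim\C\leq ab$.

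Let $\phi\in\C^{(1)}$. We have $\phi(V,K)\subset K$, so by symmetry $\phi$ induces an element of $\bar\C^{(1)}$. The latter vanishes by Lemma \ref{key}. Then the claim shows that $\phi(X,\cdot\,)=0$ for every $X\in V$.\qed\vspace{1.5ex}

We also need to know what happens in the case of equality.

\begin{proposition}\po\label{equality}
If $r\geq 3$ and there is a tame space $\C$ for $\alpha$ of dimension $\lfloor r^2/4\rfloor$, then the image of $\alpha$ spans a line.
\end{proposition}

\proof Set $d(k)=\lfloor k^2/4\rfloor$. We have $d(k)<d(r)$ for $k<r$, and $d(k)+d(l)<d(k+l)$ for $k,l\geq 1$. By Proposition \ref{algebra}, some component $B$ of $\alpha$ is nondegenerate. Write any other component as $B(S\,\cdot\,,\cdot\,)$. Then $S$ is self-adjoint, and by (a) it commutes with $\C$. We assume that $S$ is not a multiple of the identity and consider its minimal polynomial.

Suppose that it has two distinct irreducible factors. Then $V$ is the orthogonal sum of two nonzero $\C$-invariant subspaces, of dimensions $k$ and $r-k$. Lemma \ref{dim} gives $\dim\C\leq d(k)+d(r-k)<d(r)$.

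Suppose that it is a proper power of an irreducible polynomial. Then some polynomial $R\neq 0$ in $S$ satisfies $R^2=0$. Set $K=\im R\subset\ker R=K^\perp$ and $k=\dim K$. The spaces induced by $\C$ on $V/K^\perp$ and on $K^\perp/K$ are tame for the nondegenerate forms $B(R\,\cdot\,,\cdot\,)$ and $B$, respectively. An element of $\C$ that induces zero on both also vanishes on $K$, since it commutes with $R$. It is then nilpotent, and hence zero. Thus $\dim\C\leq d(k)+d(r-2k)\leq d(r-k)<d(r)$.

Suppose, finally, that it is irreducible of degree two. Then some polynomial $J$ in $S$ is a complex structure and $r=2s$ with $s\geq 2$. In an orthonormal basis for the complex bilinear form $B(\,\cdot\,,\cdot\,)-iB(J\,\cdot\,,\cdot\,)$, the elements of $\C$ are complex symmetric $s\times s$ matrices. By (b), no nonzero one is real. Thus $\dim\C\leq s(s+1)/2<s^2=d(r)$.

All three cases are impossible, and hence every component is a multiple of $B$.\qed

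\section{The cylinder theorem}

In this section, we prove the main result. We begin with a version in which only the leaves are assumed to be complete.

\begin{proposition}\po\label{local}
Let $f\colon M^n\to\R^N$ have constant rank $r$ and complete leaves of relative nullity, and assume that $f$ is tame at every point. Then, on each connected component $U$ of an open dense subset of $M^n$, the immersion is a cylinder over a submanifold $U_0$ with
$$
\dim U_0\leq r+ab\leq r+\lfloor r^2/4\rfloor .
$$
Here $a$ and $b$ are the numbers of positive and negative eigenvalues of any shape operator at a point of $U$ that has maximal rank among the shape operators at that point. Moreover, if $r\geq 3$ and $\dim U_0=r+\lfloor r^2/4\rfloor$, then $f(U)$ lies in an affine subspace of dimension $n+1$.
\end{proposition}

\proof By Lemma \ref{leaf}, each $\C(x)$ is tame for the restriction of $\alpha$ to $\Delta^\perp(x)$. Let $M'$ be the open dense subset where the upper semicontinuous function $\dim\Delta_1$ is locally constant, and let $U$ be a component of $M'$. By Propositions \ref{algebra} and \ref{parallel}, we have that $\Delta_1$ is a constant subspace $E\subset\R^N$ along $U$.

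Given $T\in E$, the map $\psi_t(y)=\exp_ytT$ is defined on $U$ for all $t\in\R$ and satisfies $f\circ\psi_t=f+tT$. Hence $\psi_t$ is a local isometry, and $f$ near $\psi_t(y)$ is a translate of $f$ near $y$. Therefore $\psi_t(U)\subset M'$, and then $\psi_t(U)\subset U$ by continuity in $t$. Thus the commuting vector fields $T\in E$ are complete on $U$. Setting $U_0=\{y\in U: f(y)\perp E\}$, it follows that
$$
(y,T)\in U_0\times E\mapsto\exp_yT\in U
$$
is a diffeomorphism under which $f$ becomes $(y,T)\mapsto f(y)+T$. So $f|_U$ is a cylinder over $U_0$. The estimate follows from (\ref{count}) and Proposition \ref{algebra}.

In the case of equality with $r\geq 3$, Proposition \ref{equality} shows that $\alpha$ takes values in a line bundle along $U$. Let $\xi$ be a local unit section of it and let $\delta$ be a normal field orthogonal to $\xi$. The Codazzi equation for $A_\delta=0$ reads
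$$
\<\nabla^\perp_X\delta,\xi\>A_\xi Y=\<\nabla^\perp_Y\delta,\xi\>A_\xi X.
$$
Since $A_\xi$ has rank $r\geq 2$, we obtain that $\xi$ is parallel. Hence $TM\oplus\spa\{\xi\}$ is constant in $\R^N$, and the last statement follows.\qed\vspace{1.5ex}

Let $M^n$ be complete and let $\rho$ denote the distance to a fixed point. We say that $\alpha$ has \emph{sublinear growth} if $\|\alpha\|/\rho\to 0$ as $\rho\to\infty$. From now on, $r$ stands for the maximal rank of $f$ and $M^*$ for the open subset where it is attained.

\begin{theorem}\po\label{main}
Let $f\colon M^n\to\R^N$ be an isometric immersion of a complete manifold whose second fundamental form has sublinear growth. Then, on each connected component of an open dense subset of $M^*$, the immersion is a cylinder over a submanifold of dimension at most $r+\lfloor r^2/4\rfloor$.

If $f$ is real analytic, then $f$ itself is a cylinder over a submanifold of dimension at most $r+\lfloor r^2/4\rfloor$. If, in addition, $f$ has no Euclidean factor, then
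\be\label{ferus}
r\geq 2\sqrt{n+1}-2,
\ee
and for $r\geq 3$ the extremal dimension $n=r+\lfloor r^2/4\rfloor$ occurs only if $f$ is a hypersurface of an affine subspace.
\end{theorem}

\proof The leaves of $\Delta$ in $M^*$ are complete since $M^n$ is complete; see \cite{Fe2} or \cite{DT}. A unit speed geodesic $\gamma$ in such a leaf is mapped to a straight line, and thus $\rho(\gamma(t))-|t|$ is bounded. By part $(ii)$ of Proposition \ref{growth} and the growth assumption, $f$ is tame at every point of $M^*$. The first statement follows by applying Proposition \ref{local} to each component of $M^*$.

Assume that $f$ is analytic, and let $U$ and $E$ be as in the proof of Proposition \ref{local}. The vectors of $E$ are tangent to $M^n$ along $U$, and hence everywhere. They define commuting vector fields of constant length, which are complete because $M^n$ is. Their flows split $f$ globally as before. If there is no Euclidean factor, then $E=0$ and $n\leq r+\lfloor r^2/4\rfloor$, which is equivalent to (\ref{ferus}). In the extremal case $f(U)$ lies in an affine subspace of dimension $n+1$, and so does $f(M)$ by analyticity.\qed

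\begin{remark}\po{\em
The growth condition was only used along the straight lines in the leaves. By part $(i)$ of Proposition \ref{growth}, it can also be replaced by the condition that $\alpha(Z,Z)\neq 0$ for all $0\neq Z\in\Delta^\perp$ along $M^*$.}
\end{remark}

\begin{remark}\po{\em
A minimal submanifold is analytic and its scalar curvature is $-\|\alpha\|^2$. Thus the global statement applies to any complete minimal submanifold with scalar curvature $o(\rho^2)$. For minimal submanifolds of rank two, a stronger conclusion was obtained in \cite{DKSV} under the Omori--Yau maximum principle.}
\end{remark}

\section{The examples}

In this section, we show that Theorem \ref{main} is optimal. All the examples come from one construction, which is the Gauss parametrization of \cite{DG1} written for graphs.\vspace{1.5ex}

Let $u,u_1,\ldots,u_m$ be analytic functions on a connected open set $\Omega\subset\R^r$ such that no nontrivial linear combination of $u_1,\ldots,u_m$ is an affine function. For $t\in\R^m$ set
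$$
u^t=u+\sum_{j=1}^mt_ju_j\quad\mbox{and}\quad H=\hess u^t,
$$
and assume that $\nabla u^t\colon\Omega\to\R^r$ is a diffeomorphism for every $t$. Let $z=z(x,t)$ be the solution of $\nabla u^t(z)=x$, and define $h\colon\R^r\times\R^m\to\R$ by
\be\label{graph}
h(x,t)=\<x,z\>-u^t(z).
\ee

\begin{lemma}\po\label{construction}
The graph of $h$ is a complete analytic hypersurface of dimension $n=r+m$ and constant rank $r$ without Euclidean factor. In terms of the $\R^r$-valued form $\theta=dx-\sum_j\nabla u_j(z)\,dt_j$, we have $\Delta=\ker\theta$ and
\be\label{hessian}
\hess h=\<H^{-1}\theta,\theta\>.
\ee
If $TM/\Delta$ is identified with $\R^r$ by means of $\theta$, then the splitting tensors are the maps $(\sum_j\tau_j\hess u_j)H^{-1}$ with $\tau\in\R^m$.
\end{lemma}

\proof Differentiating $\nabla u^t(z)=x$ gives $H\,dz=\theta$, whereas (\ref{graph}) gives $dh=\<z,dx\>-\sum_ju_j(z)\,dt_j$. This yields (\ref{hessian}). The second fundamental form is a positive multiple of $\hess h$, and hence $\Delta=\ker\theta$.

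In the coordinates $(x,t)$, the vectors of $\Delta$ are $T=(\sum_j\tau_j\nabla u_j(z),\tau)$. Such a field is constant only if $\tau$ is constant and $\sum_j\tau_ju_j$ is affine, that is, only if $\tau=0$. Thus there is no Euclidean factor. For constant $\tau$ we have $\theta(dT)=(\sum_j\tau_j\hess u_j)H^{-1}\theta$, and the last statement follows.\qed\vspace{1.5ex}

Notice that $\|\alpha\|\leq\|\hess h\|$ for any graph.

\begin{theorem}\po\label{sharp}
Let $a,b\geq 0$ be integers with $r=a+b\geq 1$, and let $r\leq n\leq r+ab$. Then there is a complete analytic hypersurface $M^n\subset\R^{n+1}$ with bounded second fundamental form and without Euclidean factor that has $a$ positive and $b$ negative principal curvatures at every point. In particular, every pair $1\leq r\leq n$ allowed by (\ref{ferus}) occurs.
\end{theorem}

\proof Let $\Omega$ be the product of the open unit balls of $\R^a$ and $\R^b$, with points $z=(z',z'')$. On either ball, the function $\varphi(w)=-\sqrt{1-\|w\|^2}$ satisfies $\hess\varphi\geq I$, and its gradient tends to infinity at the boundary. Choose $m=n-r$ linearly independent $a\times b$ matrices $Z_j$ and set
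$$
u=\varphi(z')-\varphi(z''),\qquad u_j=\<z',Z_jz''\>.
$$
If $J=\mathrm{diag}(I_a,-I_b)$ and $Z=\sum_jt_jZ_j$, then
$$
JH=\left[\begin{array}{cc}
\hess\varphi(z') & Z\\
-Z^t & \hess\varphi(z'')
\end{array}\right].
$$
Therefore $\<JHv,v\>\geq\|v\|^2$ for all $v\in\R^r$. It follows that $\|H^{-1}\|\leq 1$ and, since $\Omega$ is convex, that $\nabla u^t$ is an injective local diffeomorphism. It is also proper, because the $\nabla u_j$ are bounded on $\Omega$. Hence it is a diffeomorphism onto $\R^r$, and Lemma \ref{construction} applies.

The form $\theta$ is bounded, and thus so is $\hess h$ by (\ref{hessian}). Finally, $H$ is positive definite on $\R^a$ and negative definite on $\R^b$, so it has signature $(a,b)$.\qed\vspace{1.5ex}

For $a=b=1$ and $n=3$ these are elliptic hypersurfaces in the sense of \cite{DF1}. The next example shows that sublinear growth cannot be weakened to linear growth for any $r\geq 2$.

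\begin{example}\po{\em
Take $\Omega=\R^r$, $u=z_1z_2+(z_3^2+\cdots+z_r^2)/2$ and $u_j=\sin jz_1$ for $1\leq j\leq m$. Then
$$
h=x_1x_2+\frac{1}{2}(x_3^2+\cdots+x_r^2)-\sum_{j=1}^mt_j\sin jx_2.
$$
The graph has constant rank $r$, no Euclidean factor and arbitrarily large dimension $r+m$, and it satisfies $\|\alpha\|\leq c(1+\rho)$ for some constant $c$.}
\end{example}

In the preceding example the leaves of $\Delta$ extend to larger rulings. In rank two this is the only way to violate the bound of Theorem \ref{main}. We now show that this is no longer true in higher rank. As with the complex example in \cite{WZ}, the reason is that a space of nilpotent matrices need not be triangularizable.

\begin{proposition}\po\label{six}
For any $n\geq 9$ there is a complete algebraic hypersurface $M^n\subset\R^{n+1}$ of constant rank six without Euclidean factor such that no open subset is foliated by pieces of affine subspaces whose tangent spaces properly contain $\Delta$.
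\end{proposition}

\proof Use coordinates $(z_0,z_1,z_2,w_0,w_1,w_2)$ on $\Omega=\R^6$. Set $m=n-6$ and
$$
u=z_0w_0+z_1w_1+z_2w_2,\quad u_1=w_0z_1-w_1w_2,\quad u_2=w_0z_2+w_1^2,
$$
and $u_j=z_0^{j-1}$ for $3\leq j\leq m$. With $g(z_0)=\sum_{j\geq 3}t_jz_0^{j-1}$, the components of $\nabla u^t$ are
$$
\begin{array}{lll}
x_0=w_0+g'(z_0), & x_1=w_1+t_1w_0, & x_2=w_2+t_2w_0,\vspace{1ex}\\
y_0=z_0+t_1z_1+t_2z_2,\; & y_1=z_1+2t_2w_1-t_1w_2,\; & y_2=z_2-t_1w_1.
\end{array}
$$
Given the other five equations, the one for $y_0$ is equivalent to
$$
z_0=y_0-t_1y_1-t_2y_2+t_1(t_2x_1-t_1x_2).
$$
The five equations then determine $w_0,w_1,w_2,z_1,z_2$ successively. Thus $\nabla u^t$ has a polynomial inverse, and Lemma \ref{construction} applies.

Suppose that $D\supsetneq\Delta$ is tangent to a foliation as in the statement. Since $D$ is totally geodesic and $\alpha(D,D)=0$, the quotient $K=D/\Delta\subset\R^6$ at a point is a nonzero proper subspace invariant under all splitting tensors. Set $B=\hess u$, $A_j=\hess u_j$ and $K'=H^{-1}K$. Then $A_jK'\subset K$ for all $j$, and hence $BK'=K$. Thus $K'$ is invariant under the maps $D_j=B^{-1}A_j$.

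Write $e_i=\partial/\partial z_i$ and $\bar e_i=\partial/\partial w_i$. The nonzero values of $D_1,D_2,D_3$ on this basis are
$$
\begin{array}{l}
D_1\colon\;\;\bar e_0\mapsto\bar e_1,\quad\bar e_1\mapsto -e_2,\quad\bar e_2\mapsto -e_1,\quad e_1\mapsto e_0,\vspace{.5ex}\\
D_2\colon\;\;\bar e_0\mapsto\bar e_2,\quad\bar e_1\mapsto 2e_1,\quad e_2\mapsto e_0,\vspace{.5ex}\\
D_3\colon\;\; e_0\mapsto 2\bar e_0.
\end{array}
$$
Any product of four factors taken from $\{D_1,D_2\}$ vanishes, and $\ker D_1\cap\ker D_2=\spa\{e_0\}$. Hence $e_0\in K'$. Applying $D_3$, and then $D_1$ and $D_2$, we obtain $K'=\R^6$. This is a contradiction.\qed\vspace{1.5ex}

We do not know whether such examples exist in ranks three, four and five.

\section{Applications}

Many local results in submanifold theory end with an upper bound for the rank that does not depend on the dimension. In this section, we use Theorem \ref{main} to turn some of them into global statements.

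\begin{corollary}\po
Let $f\colon M^n\to\R^{n+p}$ be a complete analytic submanifold whose second fundamental form has sublinear growth. Then, we have:
\begin{itemize}
\item[(i)] If $M^n$ has nonpositive sectional curvature, then $f$ is a cylinder over a submanifold of dimension at most $p^2+2p$.
\item[(ii)] If the nullity of the curvature tensor has codimension at most $k$ at every point, then $f$ is a cylinder over a submanifold of dimension at most $k+p+\lfloor(k+p)^2/4\rfloor$.
\end{itemize}
\end{corollary}

\proof We have $r\leq 2p$ in the first case by a theorem of Florit \cite{Fl}, and $r\leq k+p$ in the second by the inequality of Chern and Kuiper \cite{CK}.\qed\vspace{1.5ex}

A pair of isometric immersions $f\colon U\to\R^{n+p}$ and $\hat f\colon U\to\R^{n+q}$ \emph{extends isometrically} if there are an isometric embedding $j$ of $U$ into a Riemannian manifold of larger dimension and isometric immersions $F,\hat F$ of the latter such that $f=F\circ j$ and $\hat f=\hat F\circ j$. The pair \emph{extends singularly} if the same holds with $F$ and $\hat F$ inducing the same metric but allowed to be singular along $j(U)$. One says that $f$ is \emph{genuinely rigid} (respectively, \emph{singularly genuinely rigid}) in $\R^{n+q}$ if, for any $\hat f$, the pair extends isometrically (respectively, singularly) around each point of an open dense subset.

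We use the following two results. In both, a \emph{ruling} is a totally geodesic distribution $D$ of dimension $d$ with $\alpha(D,D)=0$, and we denote $\ell=\dim\spa\,\alpha(D,TM)$.
\begin{itemize}
\item[(A)] (Dajczer and Florit \cite[Theorem 1]{DF2}.) Assume that $p+q<n$ and $\min\{p,q\}\leq 5$. If the pair extends isometrically on no open subset, then along each component of an open dense subset $f$ has a ruling with $d\geq n-p-q+3\ell$.
\item[(B)] (Florit and Guimar\~aes \cite[Corollary 5]{FG}.) If the pair extends singularly on no open subset, then along each component of an open dense subset $f$ has a ruling with $d\geq n-p-q$.
\end{itemize}

\begin{theorem}\po\label{rigid}
Let $f\colon M^n\to\R^{n+p}$ be a complete analytic submanifold without Euclidean factor whose second fundamental form has sublinear growth. Assume that $n>m+\lfloor m^2/4\rfloor$. Then, we have:
\begin{itemize}
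\item[(i)] If $\min\{p,q\}\leq 5$ and $m=\max\{(k+1)(p+q-3k): k=0,1,2,\ldots\}$, then the restriction of $f$ to any open subset is genuinely rigid in $\R^{n+q}$.
\item[(ii)] If $p$ and $q$ are arbitrary and $m=(p+1)(p+q)$, then the restriction of $f$ to any open subset is singularly genuinely rigid in $\R^{n+q}$.
\end{itemize}
In both cases the deformations are only required to be smooth.
\end{theorem}

\proof In either case $p+q\leq m<n$. If the conclusion fails, then (A) or (B) provides a ruling $D$ of codimension $s=n-d$ on some open subset. The linear map that takes $X\in D$ to $\alpha(X,\cdot\,)|_{D^\perp}$ has values in a space of dimension $s\ell$, and its kernel lies in $\Delta$. Hence the rank of $f$ on that subset is at most $s(\ell+1)$.

We have $s\leq p+q-3\ell$ in case $(i)$, whereas $s\leq p+q$ and $\ell\leq p$ in case $(ii)$. So the rank there is at most $m$. Since $M^*$ is dense by analyticity, we obtain $r\leq m$. Theorem \ref{main} now gives $n\leq m+\lfloor m^2/4\rfloor$, and this is a contradiction.\qed\vspace{1.5ex}

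The same proof works for smooth $f$ provided that $M^*$ is dense and no open subset has a Euclidean factor. For $p+q\leq 6$ we have $m=p+q$ in part $(i)$. Thus, for hypersurfaces the condition on the dimension is $n\geq 4$, in agreement with \cite{DG2}, and for $p=q=2$ it is $n\geq 9$.

\end{document}
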